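\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{knotthm}{Theorem \ref{knot}}
\newtheorem*{ninethm}{Theorem \ref{nine}}
\newtheorem*{DS}{Hyperbolic Dehn Surgery Theorem}
\newtheorem*{Shim}{Shimizu's Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Rigid cusps and Dehn filling via Shimizu's lemma}
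\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro, DeBlois and Mondal found two conditions that a two-component hyperbolic link must satisfy if infinitely many fillings of one cusp cover orbifolds with rigid cusps. We derive both from a single application of Shimizu's lemma. A separate argument proves by hand their computer-assisted theorem on links with at most nine crossings.
\end{abstract}

\maketitle

Neumann and Reid asked which hyperbolic knot complements have \emph{hidden symmetries}, meaning isometries between finite covers that are not lifts of self-isometries \cite[\S 9]{NeumReid}. They also gave the test on which most later work depends: such a knot complement covers an orbifold with a rigid cusp \cite[Prop.~9.1]{NeumReid}. A Euclidean $2$-orbifold is \emph{rigid} if its group is a Euclidean triangle group, with or without the reflections, and a cusp is rigid if its cross-sections are.

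Chesebro--DeBlois--Mondal \cite{CDM} adapted this test to families of knots produced by Dehn filling. Call the similarity class of a cross-section the \emph{shape} of a cusp, and say that a cusp $c$ is \emph{geometrically isolated} from a cusp $c'$ if all but finitely many hyperbolic fillings of $c'$ leave the shape of $c$ unchanged. Their main result \cite[Cor.~1.3]{CDM} is the following, in the case that $N$ is a link complement.

\newcommand\MainText{Let $N$ be an orientable hyperbolic $3$-manifold of finite volume with two cusps $c$ and $c'$. Assume that infinitely many Dehn fillings of $c'$, orbifold fillings included, cover orbifolds with rigid cusps. Then
\begin{enumerate}
\item a cross-section of $c$ covers a rigid Euclidean orbifold by a local isometry, and
\item $c$ is geometrically isolated from $c'$.
\end{enumerate}}
\begin{mainthm}\MainText\end{mainthm}

The proof in \cite{CDM} has two parts. The first shows that the fillings in question have finitely many cusp shapes, using the decrease of volume under filling, Meyerhoff's lower bound for orbifold volumes, and a count of subgroups. The second constructs a rational function on the character variety that records cusp shapes, and shows that it is constant on an algebraic curve. Later work of Chesebro--DeBlois--Hoffman--Millichap--Mondal--Worden \cite[Th.~2.6]{Six}, building on \cite{HMW}, shows that $N$ itself covers an orbifold with a rigid cusp. It too starts from a volume bound on covering degrees.

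Our proof, in Section \ref{short}, needs no volumes, degree bounds, or algebraic geometry. It rests on one observation.

\begin{quote}
If a filling covers an orbifold with a rigid cusp, then the group of that orbifold contains a translation whose vector is given by a fixed holomorphic function of the filling parameter. We can choose this function so small that discreteness forces it to vanish.
\end{quote}

\noindent The analyticity of the cusp parameter is due to Neumann--Zagier \cite{NZ}. Detecting isolation by the constancy of this parameter goes back to Neumann--Reid \cite[\S 4]{NR} (cf.~\cite{Calegari}), and \cite{CDM} already deduces constancy from a convergent sequence of fillings. What we add is the short translation.

Section \ref{short} is complete by itself. The rest of the paper concerns the principal application in \cite{CDM}, its Theorem*~4.2. That result was obtained from unverified numerical computations on $82$ links, together with an analysis of the deformation varieties of two of them. We replace all of this by a condition on the knot type of the unfilled component.

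\newcommand\KnotText{Let $K\sqcup K'$ be a hyperbolic link of two components in $S^3$, and assume that infinitely many fillings of the $K'$-cusp cover orbifolds with rigid cusps. Then $K$ is not the unknot, a torus knot, or the figure-eight knot. If $K$ is hyperbolic, then $S^3-K$ covers an orbifold with a rigid cusp.}
\begin{knotthm}\KnotText\end{knotthm}

Counting crossings then gives \cite[Th.*~4.2]{CDM}.

\newcommand\NineText{If a hyperbolic link of two components has a diagram with nine crossings or fewer, then only finitely many fillings of either cusp cover orbifolds with rigid cusps. In particular, only finitely many are hyperbolic knot complements with hidden symmetries.}
\begin{ninethm}\NineText\end{ninethm}

Section \ref{all} shows that a cover defined on one long filling persists under every other filling. Section \ref{links} applies this to the filling that erases $K'$, a step we have not found in the literature, and proves Theorems \ref{knot} and \ref{nine}. Section \ref{examples} returns to some examples from \cite{CDM}.

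\section{The cusp parameter and a short translation}\label{short}

Throughout, $N$ is an orientable finite-volume hyperbolic $3$-manifold with two cusps $c$ and $c'$. Let $\Pi=\pi_1N$, and let $\Lambda=\langle\mu,\lambda\rangle$ and $\Lambda'$ be peripheral subgroups for $c$ and $c'$. For non-trivial $\alpha\in\Lambda'$, write $N(\alpha)$ for the filling of $c'$ along $\alpha$. If $\alpha$ is the $k$th power of a primitive element, the core of the filling has cone angle $2\pi/k$.

We quote two classical results. The first is Thurston's theorem \cite[\S 5.8]{Th}, restricted to the deformations that keep $c$ complete. See also \cite[\S 4]{NZ} and \cite[App.~B]{BP}.

\begin{DS}
There are a disk $D\subset\C$ centered at $0$ and representations $\rho_u\colon\Pi\to\PSL_2(\C)$, holomorphic in $u\in D$, such that $\rho_0$ is the holonomy of $N$ and every $\rho_u(\mu)$ is parabolic. For all but finitely many $\alpha$, the filling $N(\alpha)$ is hyperbolic, with holonomy induced by $\rho_{u(\alpha)}$ for some $u(\alpha)\neq0$. Moreover $u(\alpha)\to0$ as $\alpha\to\infty$.
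\end{DS}

The second is from \cite{Shimizu}. Its elementary proof can be found in \cite[II.C.5]{Maskit}.

\begin{Shim}
Suppose that a discrete subgroup of $\PSL_2(\C)$ contains $z\mapsto z+t$ and an element whose lower left entry has absolute value $s>0$. If $|t|\,s<1$, then $t=0$.
\end{Shim}

\begin{thm}\label{main}\MainText\end{thm}

\begin{proof}
The fixed point of the parabolic $\rho_u(\mu)$ is holomorphic in $u$. So after shrinking $D$ and conjugating, we may assume that
\[ \rho_u(\mu)\colon z\mapsto z+1, \qquad \rho_u(\lambda)\colon z\mapsto z+\tau(u), \]
with $\tau$ holomorphic. Fix $g\in\Pi$ such that $\rho_0(g)$ moves $\infty$, and let $s(u)$ be the absolute value of the lower left entry of $\rho_u(g)$. Thus $s(0)>0$.

Suppose that $N(\alpha)$ covers an orbifold with a rigid cusp. That cusp is the image of the only cusp of $N(\alpha)$, and every Euclidean triangle group contains a rotation of order $3$ or $4$. Hence $\rho_{u(\alpha)}(\Pi)$ lies in a discrete group $\Gamma_\alpha<\PSL_2(\C)$ containing a rotation $z\mapsto\zeta z+b$, where $\zeta$ is $e^{2\pi i/3}$ or $i$. Fix a value of $\zeta$ that occurs for infinitely many $\alpha$, and consider only those $\alpha$. The rotation conjugates $z\mapsto z+1$ to $z\mapsto z+\zeta$, so $\Gamma_\alpha$ contains the translations by all of $\Z[\zeta]$.

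The torus $\C/\Z[\zeta]$ is compact, so by the pigeonhole principle there are an integer $q\geq1$ and $w\in\Z[\zeta]$ with
\[ |q\tau(0)-w|\,s(0)<1. \]
Put $t(u)=q\tau(u)-w$. By continuity, $s(u)>0$ and $|t(u)|\,s(u)<1$ for $u$ near $0$. But $\Gamma_\alpha$ contains both $\rho_{u(\alpha)}(g)$ and the translation by $t(u(\alpha))$. Shimizu's lemma therefore gives $t(u(\alpha))=0$ for all but finitely many of our $\alpha$. These zeros accumulate at $0$, so $t$ vanishes identically and
\[ \tau(u)=w/q\quad\text{for all } u\in D. \]

Thus $c$ has the shape of $\C/(\Z+\Z\frac wq)$ in $N$ and in all but finitely many fillings, which is (2). The lattice $\Z+\Z\frac wq$ lies in $\frac1q\Z[\zeta]\rtimes\langle\zeta\rangle$, the orientation-preserving $(3,3,3)$- or $(2,4,4)$-triangle group, which gives (1).
\end{proof}

\begin{remark}
The same proof gives the version of (1) for more cusps \cite[Cor.~1.4]{CDM}, in which all cusps but $c$ are filled and every coefficient tends to infinity. Now $D$ is a polydisk, and $t$ vanishes along a sequence tending to $0$, so $\tau(0)=w/q$ by continuity.
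\end{remark}

\section{From one filling to all the others}\label{all}

We keep the notation $N$, $\Pi$, $\Lambda$, $\Lambda'$, but we will not use Theorem \ref{main}.

\subsection{Drilling the core}
Here we need the geometric side of Thurston's theorem, that $N(\alpha)$ converges geometrically to $N$. See \cite[Ch.~5]{Th} or \cite[Ch.~E]{BePe}, and \cite{DM} for orbifolds. We use it in the following form.

\begin{fact}\label{tube}
There is a constant $d$ such that, for all but finitely many $\alpha$, the core $\gamma$ of $N(\alpha)$ is a geodesic with an embedded tube $U$ of radius $R(\alpha)$, the cusp has an embedded horoball neighborhood $C$ disjoint from $U$, and every point outside $U$ is within $d$ of $C$. Moreover $R(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{fact}

Indeed, $C$ and $U$ are the components of the $\epsilon$-thin part, for a small fixed $\epsilon$. The thick part converges to that of $N$, so its diameter is bounded above and the area of $\partial U$ is bounded below. The length of $\gamma$ tends to $0$, so the radius tends to infinity.

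We also need a familiar property of horoball packings, cf.~\cite[\S 2]{GHH} and \cite{Mondal}.

\begin{fact}\label{balls}
Let $\Delta<\Gamma$ be discrete subgroups of $\PSL_2(\C)$ such that $\HH^3/\Delta$ has finite volume and a single cusp, located at $\infty$. Then $\Gamma=\Delta\Gamma_\infty$, and a horoball centered at $\infty$ has the same orbit under $\Gamma$ as under $\Delta$.
\end{fact}

\begin{proof}
The index is finite, so the two groups have the same parabolic fixed points. These form one $\Delta$-orbit, whence $\Gamma=\Delta\Gamma_\infty$. The stabilizer $\Gamma_\infty$ is discrete and contains a parabolic, so it preserves each horoball centered at $\infty$.
\end{proof}

The next lemma is essentially due to Hoffman--Millichap--Worden \cite[Prop.~2.6]{HMW}, see also \cite[\S 2.2]{Six}. Measuring distance from the cusp lets us prove it without bounding the degree.

\begin{lemma}\label{core}
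For all but finitely many $\alpha$, every cover $p\colon N(\alpha)\to O$ of an orientable hyperbolic orbifold satisfies $p^{-1}(p(\gamma))=\gamma$.
\end{lemma}

\begin{proof}
Take $\alpha$ with $R(\alpha)>d$, and write $O=\HH^3/\Gamma$. By Fact \ref{balls}, $\Gamma$ preserves the preimage $\widetilde C\subset\HH^3$ of $C$. Let $\tilde\gamma$ be a lift of $\gamma$ and let $g\in\Gamma$. Every point of $\tilde\gamma$, and hence of $g\tilde\gamma$, is farther than $d$ from $\widetilde C$. So $g\tilde\gamma$ lies in the preimage of $U$. Being connected, it stays within $R(\alpha)$ of a single lift of $\gamma$. It then has the same endpoints as that lift, and equals it.
\end{proof}

\subsection{Filling again}
For $\beta\in\Lambda'$, let $\Pi_\beta=\Pi/\langle\!\langle\beta\rangle\!\rangle$ be the orbifold fundamental group of $N(\beta)$. We allow $\beta$ to be trivial, in which case $N(\beta)=N$. The argument below is the algebraic form of the usual extension of a cover across a filling.

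\begin{prop}\label{refill}
Assume that infinitely many $N(\alpha)$ cover orbifolds with rigid cusps. Then $\Lambda$ is a finite-index group of translations in an orientation-preserving Euclidean triangle group $P$ with the following property. For every $\beta\in\Lambda'$, the group $\Pi_\beta$ has finite index in a group $H$ such that
\begin{itemize}
\item[(a)] the map $\Lambda\to\Pi_\beta$ extends to a homomorphism $f\colon P\to H$, and $H=\Pi_\beta f(P)$;
\item[(b)] $H=\Pi_\beta A$ for a subgroup $A$ having an abelian subgroup of index at most $2$.
\end{itemize}
\end{prop}

\begin{proof}
Choose one cover $p\colon N(\alpha)\to O$ to which Lemma \ref{core} applies, where $O$ has a rigid cusp. (If necessary, replace $O$ by its orientation cover.) It restricts to a finite cover from $N\cong N(\alpha)-\gamma$ to $O-p(\gamma)$. So $\Pi$ has finite index in the orbifold group $G$ of $O-p(\gamma)$.

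Let $P>\Lambda$ and $P'>\Lambda'$ be the groups of the Euclidean orbifolds $p(\partial C)$ and $p(\partial U)$. The first is a triangle group by hypothesis. By Fact \ref{balls} and Lemma \ref{core}, the preimages of these orbifolds are the tori $\partial C$ and $\partial U$. Since the preimages are connected, $P$ and $P'$ each act transitively on the cosets of $\Pi$. Suppressing their maps to $G$, we have
\[ G=\Pi P=\Pi P'. \]

An orientation-preserving isometry of $\HH^3$ that preserves a geodesic acts on each flat cylinder about it by a translation or a half-turn. So $P'$ consists of maps $z\mapsto\pm z+b$, and each of these conjugates the translation $\beta$ to $\beta^{\pm1}$. As $G=\Pi P'$, the normal closure of $\beta$ in $G$ equals its normal closure in $\Pi$. Let $H$ be the quotient of $G$ by this subgroup, and let $A$ be the image of $P'$.
\end{proof}

\begin{cor}\label{mostow}
In Proposition \ref{refill}, suppose that $N(\beta)$ is hyperbolic, with $c$ located at $\infty$. Then its holonomy extends to a homomorphism $\phi\colon H\to\PSL_2(\C)$ whose image is discrete and contains a rotation of order $3$ or $4$ fixing $\infty$. In particular, $N(\beta)$ covers an orbifold with a rigid cusp.
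\end{cor}

\begin{proof}
Take a finite-index subgroup $\Pi^*<\Pi_\beta$ that is normal in $H$. By Mostow--Prasad rigidity, conjugation by $h\in H$ on $\Pi^*$ is realized by a unique isometry $\phi(h)$ of $\HH^3$. Uniqueness makes $\phi$ a homomorphism extending the holonomy. Its image contains a lattice with finite index, so it is discrete.

Choose a finite-index subgroup of $\Lambda$ that is normal in $P$ and maps into $\Pi^*$. Then $\phi f$ carries it isomorphically to a lattice of translations of $\C$. For $x\in P$, the isometry $\phi f(x)$ normalizes this lattice. So it fixes $\infty$, and its linear part is conjugate in $\mathrm{GL}_2(\R)$ to that of $x$. Hence $\phi f(P)$ preserves orientation and contains the required rotation. By (a), all of $\phi(H)$ preserves orientation.
\end{proof}

\begin{remark}
A rotation of order $3$ or $4$ in $P$ preserves only one inner product on $\Lambda\otimes\R$, up to scale. So the last paragraph shows that $c$ has the same shape in every hyperbolic $N(\beta)$. The finitely many exceptions allowed in Theorem \ref{main}(2) never occur.
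\end{remark}

\section{Links with a simple component}\label{links}

The holonomy group of a hyperbolic two-bridge knot is generated by matrices
\begin{equation}\label{riley}
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\end{equation}
For the figure-eight knot one may take $y=\omega=e^{2\pi i/3}$, and for the knot $5_2$ the number $y$ has degree three over $\Q$. See \cite{Riley} and \cite[\S 4.5]{MR}.

\subsection{The unfilled component}

\begin{thm}\label{knot}\KnotText\end{thm}

\begin{proof}
Apply Proposition \ref{refill} with $\beta$ a meridian of $K'$, so that $N(\beta)=S^3-K$. The last assertion is then Corollary \ref{mostow}. Let $T$ be the translation subgroup of $P$. It contains $\Lambda$ with finite index. A rotation of order $3$ or $4$ preserves no line, so no rank-one subgroup of $T$ is normal in $P$.

\emph{The unknot.} Here $\Lambda\cap\ker f$ is generated by the longitude. So $T\cap\ker f$ has rank one and is normal in $P$, a contradiction.

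\emph{Torus knots.} The elements of $H$ with finitely many conjugates form a normal subgroup $F$. The center of the $(m,n)$-torus knot group is generated by a regular fiber, which is peripheral. The quotient $\Z/m*\Z/n$ has no non-trivial finite conjugacy class, so $F\cap\Pi_\beta$ is exactly this center. Thus $T\cap f^{-1}(F)$ has rank one and is normal in $P$, again a contradiction.

\emph{The figure-eight knot.} Let $\Delta$ be generated by the matrices (\ref{riley}) with $y=\omega$, and let $\Gamma=\phi(H)>\Delta$ be given by Corollary \ref{mostow}. By Fact \ref{balls}, the horoball above height $1$ has the same orbit under $\Delta$, $\Gamma$, and $\PSL_2(\Z[\omega])$. A matrix with first column $(a,b)$, $b\neq0$, takes this horoball to one of diameter $|b|^{-2}$ based at $a/b$. So the horoballs of diameter $1$ in the orbit are based exactly at the points of $\Z[\omega]$. The group $\Gamma_\infty$ permutes them, so it consists of maps $z\mapsto\eta z+w$ with $w\in\Z[\omega]$ and $\eta^6=1$. It follows that $\Gamma=\Delta\Gamma_\infty$ lies in $\PGL_2(\Z[\omega])$, and that the rotation of Corollary \ref{mostow} has $\eta=\omega^{\pm1}$.

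Now reduce modulo $2$, mapping $\Gamma$ to $\PGL_2(\mathbb{F}_4)\cong A_5$. The generators of $\Delta$ become involutions. Their product has characteristic polynomial $x^2+\omega x+1$, a factor of $x^5-1$, so $\Delta$ maps onto a dihedral group $E$ of order $10$. The rotation maps to an element of order $3$. Since $A_5$ has no subgroup of order $30$, the image of $\Gamma$ is $A_5$.

By (b), the image $\bar A$ of $A$ is transitive on the six cosets of $E$, so its order is divisible by $6$. Its abelian subgroup of index at most $2$ contains an element of order $3$, and such an element generates its own centralizer in $A_5$. Hence $\bar A$ has order $6$ and acts freely on the cosets. But every involution of $A_5$ is conjugate into $E$, and so fixes a coset. This is a contradiction.
\end{proof}

\subsection{Diagrams with few crossings}

\begin{thm}\label{nine}\NineText\end{thm}

\begin{proof}
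Call the components $K$ and $K'$. They cross each other an even number of times, and this number is not zero because the link is not split. Suppose it is two. These crossings cut the projection of $K$ into two arcs, each lying in a complementary disk of the projection of $K'$ in $S^2$. The two disks have opposite checkerboard colors, so they are distinct. All self-crossings of $K$ therefore belong to local knots, and likewise for $K'$. The link is then a Hopf link or a trivial link, possibly with local knots tied in it, and is not hyperbolic.

So the components cross each other at least four times, and each has at most five crossings of its own. Up to mirror image, each is the unknot, a torus knot $3_1$ or $5_1$, the figure-eight knot, or $5_2$. By Theorem \ref{knot}, it remains to check that $S^3-5_2$ covers no orbifold with a rigid cusp. If it did, its group would have finite index in a group containing a rotation $z\mapsto\zeta z+b$ with $\zeta\in\{\omega,i\}$, and hence the translation by $\zeta$. A power of this translation would lie in the group generated by (\ref{riley}). This would put the quadratic number $\zeta$ in the cubic field $\Q(y)$, which is impossible.

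The statement about hidden symmetries follows from \cite[Prop.~9.1]{NeumReid}.
\end{proof}

\section{Some earlier examples revisited}\label{examples}

\begin{example}
Both components of a two-bridge link are unknotted. So Theorem \ref{knot} shows that only finitely many fillings of one cusp of a hyperbolic two-bridge link cover orbifolds with rigid cusps. This includes the Whitehead link and $6^2_2$, the subjects of \cite[\S\S 2--3]{CDM}. Two-bridge links were treated in \cite{Six} by means of Millichap--Worden's classification of their hidden symmetries. Theorem \ref{knot} applies equally to the $(-2,3,8)$-pretzel link of \cite[Ex.~5.2]{CDM}, whose components are a trefoil and an unknot.
\end{example}

\begin{example}
The non-AP knot complements of \cite[Prop.*~4.3]{CDM} cover the $(n,0)$-fillings on $K'$ of a certain hyperbolic link $K\sqcup K'$. A numerical computation of the trace field is used there to show that only finitely many of these fillings cover orbifolds with rigid cusps. Since $K$ is unknotted, Theorem \ref{knot} replaces that computation.
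\end{example}

\end{document}
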